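\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newenvironment{proof}{\noindent\underline{\emph{Proof:}}\ }{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Complete form of the trigonometric\\ quantum-classical duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beketov, Liashyk, Zabrodin and Zotov showed that a Bethe state of the twisted
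inhomogeneous XXZ chain gives a Ruijsenaars--Schneider Lax matrix whose
eigenvalues form strings. This condition does not characterize the quantum
spectrum. We replace it by a necessary and sufficient one: the characteristic
polynomials of the Lax matrix on a canonical flag of subspaces must divide
explicit polynomials. The result holds for the
$\mathcal U_q(\hat{\mathfrak{gl}}_n)$ chain with any anisotropy $q^2\ne1$,
including roots of unity, any invertible diagonal twist and any inhomogeneities.
Its proof does not use the Bethe ansatz. Outside finitely many explicit resonances
we also prove that every eigenvalue has exactly one eigenvector, and we identify
the algebra generated by the transfer matrix. This covers the homogeneous periodic
chain whenever $q$ is not a root of unity.
\end{abstract}

\section{Introduction}

Under the quantum-classical (QC) duality, the spectral problem of a spin chain
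becomes a problem about classical particles with prescribed coordinates and action
variables. For the XXX chain and the rational Ruijsenaars--Schneider (RS) model it
was proved in \cite{GZZ}. Our starting point is the trigonometric version, due to
Beketov, Liashyk, Zabrodin and Zotov \cite{BLZZ}.

Their theorem concerns the $\mathcal U_q(\hat{\mathfrak{gl}}_n)$ chain on $N$ sites
with anisotropy $\hbar$, twist $V=\operatorname{diag}(V_1,\dots,V_n)$ and
inhomogeneities $q_j$ in general position. Let $H_j=K_j\sinh\hbar$ be the
eigenvalues of the residues of the transfer matrix on a Bethe state with occupation
numbers $M=(M_1,\dots,M_n)$. Then
\begin{equation}\label{old}
\det(\la-L^{\rm RS})=\prod_{a=1}^n\prod_{j=0}^{M_a-1}
\bigl(\la-V_ae^{(M_a-1-2j)\hbar}\bigr),\qquad
L^{\rm RS}_{ij}=\frac{K_j\sinh\hbar}{\sinh(q_i-q_j+\hbar)} .
\end{equation}
As a system of equations for the $K_j$, (\ref{old}) also has solutions that are not
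eigenvalues. The problem of assigning solutions to spin chains was raised, in the
rational case, in \cite{TZZ}.

More is known for non-degenerate parameters. When all $M_a=1$, the level set
(\ref{old}) was identified with the solutions of the Bethe equations in
\cite{KPSZ,KSZ}. Rim\'anyi, Tarasov and Varchenko \cite{RTV} described the algebra
generated by all fused transfer matrices in terms of discrete Wronskians, under
non-degeneracy assumptions on the twist. Maillet and Niccoli \cite{MN} characterized
the spectrum by $N$ polynomial equations, assuming that $e^\hbar$ is not a root of
unity, the twist has simple spectrum and the inhomogeneities are in general
position. For rational chains, completeness is known also in the homogeneous
periodic case \cite{MTV1,MTV2,CLV}. For the XXZ chain, \cite{JLLT} reports the
corresponding statement about the $Q$-system as supported by numerical tests.

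The aim of this paper is to make the duality an equivalence and to remove all
genericity assumptions. Throughout, $\sinh\hbar\neq0$, $V_a\ne0$, and
\[
s=e^\hbar,\quad t=s^2,\quad \delta=s-s^{-1},\quad x_j=e^{2q_j},\quad
\chi(x)=\prod_{j=1}^N(x-x_j).
\]
In general position ($x_i\ne x_j$ and $x_i\neq tx_j$ for $i\ne j$) the answer is as
follows. Put
\begin{equation}\label{lax}
X=\operatorname{diag}(x_1,\dots,x_N),\qquad
L_{ij}=\frac{\delta\,x_jK_j}{sx_j-s^{-1}x_i},\qquad u=(1,\dots,1)^T .
\end{equation}
The matrix $L$ is obtained from $L^{\rm RS}$ by transposing its Cauchy factor and
conjugating by $\operatorname{diag}(e^{q_j})$, so it has the same characteristic
polynomial. Define
\begin{equation}\label{flag}
F_k=\operatorname{span}\{L^iX^lu:\ i\ge0,\ 0\le l\le k\},
\end{equation}
\begin{equation}\label{Pk}
P_k(\la)=\prod_{a=1}^n\ \prod_{j=0}^{\min(k,M_a-1)}
\bigl(\la-V_ae^{(M_a-1-2j)\hbar}\bigr).
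\end{equation}
Then $(H_1,\dots,H_N)$ is a joint eigenvalue in the sector $M$ \emph{if and only if}
\begin{equation}\label{new}
\boxed{\ \det\bigl(\la-L|_{F_k}\bigr)\ \text{ divides }\ P_k(\la)
\quad\text{for all } k\ge0.\ }
\end{equation}
For large $k$ this is (\ref{old}). Theorem \ref{th1} proves the criterion in a form
that allows arbitrary $q_j$. Theorem \ref{th2} gives a bijection with eigenvectors
outside explicit resonances. As an application, we show in Section \ref{limits}
that the $TQ$ relation and one fusion condition give exactly the spectrum of the
periodic spin-$\frac12$ chain when $e^\hbar$ is not a root of unity.

\section{Trigonometric Ruijsenaars--Schneider model}

We use the description of the phase space by matrices with a rank one
$t$-commutator (see \cite{Ob}). A \emph{triple} $(X,L,u)$ consists of two operators
and a vector in an $N$-dimensional space $E$ such that
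\begin{equation}\label{rk1}
tLX-XL=(t-1)\,uv
\end{equation}
for some covector $v$, and no proper subspace containing $u$ is invariant under
both $X$ and $L$. Triples $(X,L,u)$ and $(gXg^{-1},gLg^{-1},gu)$ are called
conjugate. To a triple we attach the polynomials
\begin{equation}\label{chitau}
\chi(x)=\det(x-X),\qquad \tau(x)=\chi(x)\tr\bigl(LX(x-X)^{-1}\bigr),
\qquad\deg\tau<N .
\end{equation}
By (\ref{rk1}), $vX^ku=\tr LX^{k+1}$, so $\tau/\chi=v(x-X)^{-1}u$.

Call $\chi$ \emph{non-resonant} if its roots satisfy $x_i\ne tx_j$ for all $i,j$.
Multiple roots are allowed. For a rational function $f$, let $[f]_-$ be the sum of
its principal parts at the roots of $\chi$.

\begin{lemma}\label{model}
Let $\chi$ be non-resonant and $\deg\tau<N$. Up to conjugation there is exactly one
triple with these polynomials, namely
\begin{equation}\label{Lf}
E=\CC[x]/(\chi),\qquad u=1,\qquad Xf=xf,\qquad
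(Lf)(x)=-\frac{\delta}{s}\,[f\tau/\chi]_-(x/t).
\end{equation}
If the $x_j$ are distinct and $\tau/\chi=\sum_jx_jK_j/(x-x_j)$, it is the triple
(\ref{lax}).
\end{lemma}

\begin{proof}
The formula makes sense because $\chi(x/t)$ is invertible modulo $\chi(x)$. Let
$v(f)$ be the sum of the residues of $f\tau/\chi$ at the roots of $\chi$. Then
$[xf\tau/\chi]_-=x[f\tau/\chi]_--v(f)$, which gives (\ref{rk1}), and
$v(x-X)^{-1}u=\tau/\chi$. Evaluation at distinct $x_j$ gives (\ref{lax}).

Now take any triple with these polynomials, and let $\pi$ be the projection to
$E/\CC[X]u$. Then $(\pi L)\,tX=X(\pi L)$. The spectra of $tX$ and $X$ are disjoint,
so $\pi L=0$. Hence $\CC[X]u$ is $L$-invariant and equals $E$. Thus $\chi$
determines $(X,u)$, $\tau$ determines $v$, and (\ref{rk1}) determines $L$, again
because the spectra are disjoint.
\end{proof}

\noindent{\bf The type of a triple.} A \emph{string} $\langle\ka,M\rangle$ is the
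sequence $\ka,t^{-1}\ka,\dots,t^{1-M}\ka$. Strings of length zero are ignored. For
an unordered collection $\mm=\{\langle\ka_a,M_a\rangle\}$ of total length $N$, put
\[
p_k^\mm(\la)=\prod_{a:\,M_a>k}(\la-t^{-k}\ka_a),\qquad d_k=\deg p_k^\mm,\qquad
P_k^\mm=p_0^\mm\cdots p_k^\mm .
\]
For $\ka_a=V_as^{M_a-1}$ the polynomial $P_k^\mm$ is (\ref{Pk}).

For any triple define $F_k$ by (\ref{flag}), with $F_{-1}=0$. By (\ref{rk1}), the
image of $XL^i-t^iL^iX$ lies in $F_0$. So $XF_k\subset F_{k+1}$, the $F_k$ exhaust
$E$, and $X$ induces a surjection
\[
\bar X:F_k/F_{k-1}\to F_{k+1}/F_k,\qquad \bar XL=tL\bar X .
\]
Let $p_k$ be the characteristic polynomial of $L$ on $F_k/F_{k-1}$. It follows that
$p_{k+1}(\la)$ divides $p_k(t\la)$. Hence there is a unique collection $\mm$ with
$p_k=p_k^\mm$ for all $k$. We call it the \emph{type} of the triple. Since $X^ku$
is cyclic for $L$ in $F_k/F_{k-1}$, the vectors
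\begin{equation}\label{basis}
L^iX^ku,\qquad k\ge0,\quad 0\le i<d_k,
\end{equation}
form a basis of $E$.

Triples of a given type are analogous to the cells of the Hilbert scheme of the
plane \cite{ES}. Fix positive integers $M_1,\dots,M_n$ with sum $N$, and let
$\cA=(\CC\setminus\{0,\pm1\})\times(\CC^\times)^n$ be the space of parameters
$(s,\ka)$.

\begin{lemma}\label{cell}
The triples of type $\{\langle\ka_a,M_a\rangle\}$ written in the basis
(\ref{basis}), together with $(s,\ka)\in\cA$, form a smooth irreducible affine
variety $\cS$ of dimension $N+n+1$.
\end{lemma}

\begin{proof}
Let $E=\bigoplus_kE_k$, where $E_k=\CC[\la]/(p_k^\mm)$ is identified with the
polynomials of degree less than $d_k$. Let $L_0$ be multiplication by $\la$, let
$X_0:E_k\to E_{k+1}$ send $f(\la)$ to $f(t\la)$, and let $u=1\in E_0$. Then
$X_0L_0=tL_0X_0$, and $L_0^iX_0^ku$ is $\la^i\in E_k$. Write $\End_j$ for the
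operators mapping each $E_k$ to $E_{k+j}$. Let $\widetilde\cS$ be the set of
\[
(s,\ka,L_-,X_-,v)\in\cA\times\End_{\le-1}\times\End_{\le0}\times E^*
\]
such that $L=L_0+L_-$ and $X=X_0+X_-$ satisfy (\ref{rk1}). This equation takes
values in $\End_{\le0}$. Each point of $\widetilde\cS$ is a triple of type $\mm$,
with $F_k=E_0\oplus\dots\oplus E_k$. Each triple of type $\mm$ has this form in the
basis (\ref{basis}).

At $L_-=0$, $X_-=0$, $v=0$ the differential of the equation in these variables is
\[
(L_-,X_-,v)\mapsto t(L_-X_0+L_0X_-)-X_-L_0-X_0L_--(t-1)uv .
\]
We claim that it is onto $\End_{\le0}$. Its image is graded, so it suffices to show
that an operator $Z\in\End_j$, $j\ge0$, orthogonal to the image under the trace form
is zero. Varying $X_-\in\End_{-j}$, $L_-\in\End_{-j-1}$ and $v\in E_j^*$ gives
\[
tZL_0=L_0Z,\qquad ZX_0=tX_0Z,\qquad Zu=0 .
\]
So $Z$ kills every $L_0^iX_0^ku$, and $Z=0$.

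Let $c\in\CC^\times$ multiply the components of $L_-$ and $X_-$ in $\End_{-j}$ by
$c^j$ and $c^{j+1}$ respectively, and $v|_{E_j}$ by $c^{j+1}$. The equation is
equivariant and all weights are positive. So this action contracts $\widetilde\cS$
to the zero section $\cA$. Surjectivity of the differential is an open invariant
condition, so it holds everywhere on $\widetilde\cS$. Thus $\widetilde\cS$ is smooth
and connected, of dimension $n+1+\dim\End_{\le-1}+N$.

The group $U=1+\End_{\le-1}$ acts on $\widetilde\cS$ by conjugation. The matrix
$\gamma$ with columns (\ref{basis}) belongs to $U$ and transforms as
$\gamma\mapsto g\gamma$. Hence $\widetilde\cS\cong U\times\cS$ with
$\cS=\{\gamma=1\}$, and the lemma follows.
\end{proof}

The next lemma lets us pass to degenerate parameters. Its first step adapts the
usual triangularization argument for rank one commutators \cite{CLR}.

\begin{lemma}\label{compact}
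Let $(X_m,L_m,u_m)$ be triples for parameters $t_m\to t\ne0,1$, and suppose that the
eigenvalues of $X_m$ and $L_m$ are bounded. Then, after conjugation, a subsequence
converges to a triple.
\end{lemma}

\begin{proof}
First, nilpotent matrices $X,L$ with $tLX-XL=uv$ are simultaneously
triangularizable. We may assume $X\ne0$. If $v$ vanishes on $\ker X$, then $\ker X$
is $L$-invariant. Otherwise $u\in\operatorname{im}X$, and then $\operatorname{im}X$
is $L$-invariant. In both cases we apply induction to this proper nonzero subspace
and to the quotient. In particular, $(X,L)$ has conjugates arbitrarily close to
$(0,0)$.

Conjugate each triple so that $r_m=\|X_m\|+\|L_m\|$ is within $1$ of its infimum
over the conjugacy class. Suppose $r_m\to\infty$ along a subsequence. A limit point
$(X,L)$ of $(X_m,L_m)/r_m$ is then a nilpotent pair as above, and
$\|gXg^{-1}\|+\|gLg^{-1}\|\ge1$ for every $g$. This is impossible, so $r_m$ is
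bounded.

Choose $\varepsilon>0$ such that all the maps
$\Theta_m(A)=\varepsilon(X_mAX_m^*+L_mAL_m^*)$ have norm at most $\frac12$. The
matrix $A_m=\sum_{j\ge0}\Theta_m^j(u_mu_m^*)$ is positive definite because $u_m$
generates $E$. After conjugating the triple by $A_m^{-1/2}$ we have
\[
1=u_mu_m^*+\varepsilon(X_mX_m^*+L_mL_m^*),
\]
and $\Theta_m$ still has spectral radius at most $\frac12$. The triples are now
bounded. For a limit point $(X,L,u)$, the same identity and the same bound give
$1=\sum_j\Theta^j(uu^*)$. So $u$ generates $E$. In particular $u\ne0$, and the
condition $\operatorname{im}(tLX-XL)\subset\CC u$ passes to the limit.
\end{proof}

\noindent{\bf Ordering the types.} Write $\mm'\succeq\mm$ if both collections have
total length $N$ and $P_k^{\mm'}$ divides $P_k^\mm$ for all $k$. Two strings are
\emph{linked} if they have the form
\begin{equation}\label{linked}
\langle t^{-r}\ka,M_1\rangle,\ \langle\ka,M_2\rangle,
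\qquad 1\le r\le M_2<M_1+r .
\end{equation}
An \emph{elementary move} replaces them by their union and intersection,
$\langle\ka,M_1+r\rangle$ and $\langle t^{-r}\ka,M_2-r\rangle$. These notions are
Zelevinsky's \cite{Ze}, and the following lemma is a form of the known description
of degenerations for linear and cyclic quivers. We give a proof valid for all $t$.

\begin{lemma}\label{order}
If all $\ka_a\neq 0$ and $\mm'\succeq\mm$, then $\mm'$ is obtained from $\mm$ by a
sequence of elementary moves.
\end{lemma}

\begin{proof}
Let $\nu_\mm(\la,k)$ count the pairs $(a,j)$ with $k\le j<M_a$ and
$t^{-j}\ka_a=\la$. The multiplicity of the root $\la$ of $P_k^\mm$ is
$\nu_\mm(\la,0)-\nu_\mm(\la,k+1)$. So $\mm'\succeq\mm$ means that
$\Delta=\nu_{\mm'}-\nu_\mm$ is non-negative and vanishes for $k=0$. We use induction
on the sum of the values of $\Delta$. If it is zero, then $\mm'=\mm$.

Otherwise choose $\la_0$ with $\Delta(\la_0,\cdot)\not\equiv0$. Let the integer
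interval $[i,j]$ represent the string $t^{-i}\la_0,\dots,t^{-j}\la_0$. If $t$ has
finite order $\ell$, all shifts of an interval by $\ell\mathbb Z$ represent the same
string. The number $\nu[i,j]=\nu(t^{-j}\la_0,j-i)$ counts the intervals of a
collection that contain $[i,j]$. Define $\Delta[i,j]$ likewise, so that
$\Delta[i,i]=0$.

Take a longest interval $[a,d]$ with $\Delta[a,d]>0$. Its multiplicity in a
collection is $\nu[a,d]-\nu[a-1,d]-\nu[a,d+1]+\nu[a-1,d+1]$, so it occurs in $\mm'$.
Let $c_0$ be the largest $j\in[a,d)$ with $\Delta[a,j]=0$. Let $b_0$ be the least
$i>a$ such that $\Delta[i,j_0]=0$ for some $j_0\in(c_0,d]$. Then $b_0\le c_0+1$, and
\begin{equation}\label{rect}
\Delta[i,j]>0\quad\text{for } a\le i<b_0,\ c_0<j\le d .
\end{equation}
If $b_0=c_0+1$, let $[b,c]$ be the empty interval $[b_0,c_0]$. Otherwise consider the
intervals $[b,c]$ with $a<b\le b_0$ and $c_0\le c<j_0$. Their number in $\mm'$
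exceeds their number in $\mm$ by
\[
\Delta[b_0,c_0]-\Delta[a,c_0]-\Delta[b_0,j_0]+\Delta[a,j_0]
=\Delta[b_0,c_0]+\Delta[a,j_0]>0,
\]
so we can choose one in $\mm'$.

The strings $[a,d]$ and $[b,c]$ of $\mm'$ have different lengths. Replace them by
the linked strings $[a,c]$ and $[b,d]$ and call the result $\mm''$. One elementary
move takes $\mm''$ to $\mm'$. The function $\nu_{\mm'}-\nu_{\mm''}$ is the indicator
of the rectangle $a\le i<b$, $c<j\le d$, summed over its shifts by multiples of
$(\ell,\ell)$ if $\ell$ is finite. This rectangle lies in the region (\ref{rect}).
Its shifts are disjoint: either $d-c_0<\ell$, or the equality
$\Delta[a+\ell,c_0+\ell]=0$ forces $b_0\le a+\ell$. Therefore $\mm''\succeq\mm$, and
induction applies.
\end{proof}

\section{Inhomogeneous $\mathcal U_q(\hat{\mathfrak{gl}}_n)$ spin chain}

In the variable $x=e^{2z}$ the $R$-matrix of \cite{BLZZ} is
\[
R(x)=R^\infty+\frac{\delta\,\cP}{x-1},\qquad
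R^\infty=s\sum_a{\rm e}_{aa}\otimes{\rm e}_{aa}
+\sum_{a\ne b}{\rm e}_{aa}\otimes{\rm e}_{bb}
+\delta\sum_{a<b}{\rm e}_{ab}\otimes{\rm e}_{ba},
\]
where $\cP$ is the permutation. The transfer matrices
\[
\hat T(x)=\tr_0\bigl[V^{(0)}R_{01}(x/x_1)\cdots R_{0N}(x/x_N)\bigr]
\]
commute. They preserve the sector $W_M\subset(\CC^n)^{\otimes N}$ spanned by the words
$|a_1\dots a_N\rangle$ in which each letter $a$ occurs $M_a$ times. As $R(\infty)$
and $R(0)$ are triangular in the auxiliary space, on $W_M$ we have
\begin{equation}\label{asym}
\hat T(\infty)=\sum_aV_as^{M_a},\qquad \hat T(0)=\sum_aV_as^{-M_a}.
\end{equation}
Define
\[
\hat\tau(x)=\delta^{-1}\chi(x)\bigl(\hat T(x)-\hat T(\infty)\bigr)
=\sum_{k<N}\hat\tau_kx^k .
\]
The $\hat\tau_k$ are polynomials in the $x_j$. For distinct $x_j$ we have
$\hat\tau/\chi=\sum_jx_j\hat K_j/(x-x_j)$, where
\[
\hat K_j=R_{j,j+1}\cdots R_{jN}\,V^{(j)}R_{j1}\cdots R_{j,j-1},
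\qquad R_{jk}=R_{jk}(x_j/x_k).
\]
The Hamiltonians of \cite{BLZZ} are $\hat H_j=\hat K_j\sinh\hbar$.

Let $G_i$ be the operator $R^\infty\cP$ on the sites $i,i+1$. For $a<b$,
\[
G|aa\rangle=s|aa\rangle,\qquad G|ab\rangle=|ba\rangle+\delta|ab\rangle,\qquad
G|ba\rangle=|ab\rangle .
\]
The $G_i$ satisfy the braid relations and $G_i^2=1+\delta G_i$. Put
\[
B_i(y)=G_i+\frac{\delta}{y-1},\qquad b(y)=s+\frac{\delta}{y-1},\qquad
\Pi|a_1\dots a_N\rangle=V_{a_1}|a_2\dots a_Na_1\rangle .
\]
Then $\Pi G_i=G_{i-1}\Pi$ for $i\ge2$. Collecting the permutations in $\hat K_j$ gives
\begin{equation}\label{K}
\hat K_j=B_j(x_j/x_{j+1})\cdots B_{N-1}(x_j/x_N)\;\Pi\;
B_1(x_j/x_1)\cdots B_{j-1}(x_j/x_{j-1}).
\end{equation}
In particular, letters with $M_a=0$ do not affect $\hat\tau$, and we discard them.

The operators $S_i(y)=B_i(y)/b(y)$ are regular for $y\ne t^{-1}$, and satisfy
$S_i(1)=1$ and $S_i(y)S_i(1/y)=1$. By the Yang--Baxter equation, the formula
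\begin{equation}\label{sigma}
(\sigma_if)(x_1,\dots,x_N)=S_i(x_i/x_{i+1})\,f(\dots,x_{i+1},x_i,\dots)
\end{equation}
defines an action of the symmetric group on $W_M$-valued functions, and this action
commutes with $\hat T(x)$. Hence $\sigma\hat K_j\sigma^{-1}=\hat K_{\sigma(j)}$.

\medskip
\noindent{\bf The spectral variety.} We use the parameters $\ka_a=V_as^{M_a-1}$ and
attach to the sector the collection $\mm=\{\langle\ka_a,M_a\rangle\}$. Let $\cB$ be the
space of $(s,\ka,\chi)$ with $(s,\ka)\in\cA$ and $\chi$ monic of degree $N$,
$\chi(0)\ne0$. By an eigenvalue of $\hat\tau$ or $\hat T$ we mean a joint eigenvalue
for all $x$. The eigenvalues and their multiplicities are encoded in
\begin{equation}\label{form}
\det_{W_M}\Bigl(y-\sum_kc_k\hat\tau_k\Bigr)=\prod_\tau\Bigl(y-\sum_kc_k\tau_k\Bigr).
\end{equation}
By (\ref{sigma}) this polynomial is symmetric in the $x_j$, so its coefficients are
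regular on $\cB$. Consequently the multiset of eigenvalues depends continuously on the
point of $\cB$, and the pairs (point, eigenvalue) form a Zariski closed set
$\Sigma\subset\cB\times\CC^N$.

The next lemma uses the quantum group intertwiner between twisted chains found, for
$n=2$, by Pasquier and Saleur \cite{PS}.

\begin{lemma}\label{inter}
Suppose $\ka_1=t^{-r}\ka_2$ with $1\le r\le M_2<M_1+r$. Put
\[
M'=(M_1+r,M_2-r,M_3,\dots),\qquad V'=(s^rV_1,s^{-r}V_2,V_3,\dots),
\]
which performs the elementary move on the first two strings. Then every eigenvalue
of $\hat\tau$ for $(M',V')$ is an eigenvalue for $(M,V)$ with the same $\chi$.
\end{lemma}

\begin{proof}
Let $h={\rm e}_{11}-{\rm e}_{22}$ and
$D=\sum_is^{h^{(1)}+\dots+h^{(i-1)}}{\rm e}_{21}^{(i)}$. A check on two sites shows that
$D$ commutes with the $G_i$. Write $[r]=(s^r-s^{-r})/\delta$. For a word $w$ of length
$N-1$ with total $h$-weight $h(w)$,
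\begin{align*}
D^r(1\otimes w)&=s^r\,1\otimes D^rw+[r]\;2\otimes D^{r-1}w,&
D^r(2\otimes w)&=s^{-r}\,2\otimes D^rw,\\
D^r(w\otimes1)&=D^rw\otimes1+s^{h(w)-r+1}[r]\,D^{r-1}w\otimes2,&
D^r(w\otimes2)&=D^rw\otimes2 .
\end{align*}
The other letters are unaffected by $D$. If $1\otimes w\in W_{M'}$, then
$h(w)=M_1-M_2+2r-1$, and the hypothesis becomes $V_2=V_1's^{h(w)-r+1}$. So
$\Pi D^r=D^r\Pi'$ on $W_{M'}$, where $\Pi'$ is built from $V'$. By (\ref{K}), the map
$D^r:W_{M'}\to W_M$ intertwines the operators $\hat\tau$.

At $s=1$, $D$ is the lowering operator of $\mathfrak{sl}_2$. There $D^r$ is injective
on $W_{M'}$, because the weight $M_1-M_2+2r$ is at least $r$. Hence it is injective for
all but finitely many $s$. For these $s$ the polynomial (\ref{form}) for $(M',V')$
divides the one for $(M,V)$. Both are monic in $y$, so the divisibility extends to all
$s$ by continuity.
\end{proof}

\section{Cayley--Hamilton identity}

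Let the $x_j$ be in general position, and let $\hat L$ be the matrix (\ref{lax}) with
$K_j$ replaced by $\hat K_j$. Its entries commute. The following identity plays the
role of the equations of \cite{MN}. We derive it by realizing the Lax matrix as a
Cherednik operator on partially symmetric vectors, an idea taken from \cite{Ob,Ch}.
The use of the symmetric vector $\Omega$ in the QC duality follows \cite{ZZ}.

\begin{lemma}\label{CH}
On $W_M$ we have $\prod_a(\hat L-\ka_a)\,u=0$. Moreover, $\hat\tau$ has simple
spectrum for generic parameters.
\end{lemma}

\begin{proof}
Put
\[
Y=G_1\cdots G_{N-1}\Pi=R^\infty_{12}\cdots R^\infty_{1N}V^{(1)} .
\]
This operator multiplies a word with first letter $a$ by $\ka_a$, modulo words with a
smaller first letter. Hence $\prod_a(Y-\ka_a)=0$ on $W_M$. By the braid relations, $Y$
commutes with $G_2,\dots,G_{N-1}$. So it preserves
\[
W'=\{\varphi\in W_M:\ G_i\varphi=s\varphi\text{ for }i\ge2\}.
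\]

Regard $\varphi\in W'$ as a constant function. It is fixed by
$\sigma_2,\dots,\sigma_{N-1}$, so $\sigma\varphi$ depends only on $j=\sigma(1)$ and equals
\[
\varphi_j=S_{j-1}(x_{j-1}/x_j)\cdots S_1(x_1/x_j)\varphi .
\]
By (\ref{K}),
\[
\hat K_j\varphi_j=\prod_{i<j}b(x_j/x_i)\cdot
B_j(x_j/x_{j+1})\cdots B_{N-1}(x_j/x_N)\,\Pi\varphi .
\]
Consider the rational function $f(x)=B_1(x/x_2)\cdots B_{N-1}(x/x_N)\Pi\varphi$. We have
$f(\infty)=Y\varphi$ and $f(x_1)=\hat K_1\varphi$. In its residue at $x_j$, $j\geq2$, the
factors $B_1,\dots,B_{j-2}$ commute with $B_j,\dots,B_{N-1}$. They act on $\Pi\varphi$ by
scalars, since $G_i\Pi\varphi=s\Pi\varphi$ for $i\le N-2$. So the residue is
$\delta x_j\hat K_j\varphi_j/b(x_j/x_1)$. Evaluate the partial fraction expansion of $f$
at $x_1$ and use $(x_j-x_1)b(x_j/x_1)=sx_j-s^{-1}x_1$. This gives
$Y\varphi=\sum_j\hat L_{1j}\varphi_j$. Applying a permutation $\sigma$ with $\sigma(1)=i$,
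we obtain
\begin{equation}\label{YL}
(Y\varphi)_i=\sum_j\hat L_{ij}\varphi_j .
\end{equation}

Let $\Omega=\sum_ws^{-{\rm inv}(w)}|w\rangle$, where the sum is over the words of $W_M$
and ${\rm inv}$ counts inversions. Then $G_i\Omega=s\Omega$ for all $i$, so
$\Omega_j=\Omega$. Iterating (\ref{YL}), we see that every component of
$\prod_a(\hat L-\ka_a)u$ kills $\Omega$. These components commute with the $\hat K_j$, so
they vanish whenever $\Omega$ is cyclic for the $\hat K_j$.

At $s=1$ formula (\ref{K}) gives $\hat K_j=V^{(j)}$. For distinct $V_a$ these operators
have simple joint spectrum, and $\Omega$ is cyclic. Both properties are Zariski open, so
they hold generically. The identity extends to all parameters in general position by
continuity.
\end{proof}

\section{Quantum-classical duality}

\begin{theor}\label{th1}
Let $\sinh\hbar\ne0$, let $V$ be any invertible diagonal matrix, and let
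$q_1,\dots,q_N$ be any complex numbers. The eigenvalues of $\hat T(x)$ on $W_M$ are
exactly the functions
\[
\sum_{a=1}^nV_ae^{\hbar M_a}+2\sinh\hbar\;\tr\bigl(LX(x-X)^{-1}\bigr),
\]
where $(X,L,u)$ runs over the triples that satisfy
$\det(x-X)=\prod_j(x-e^{2q_j})$ and the conditions (\ref{new}).
\end{theor}

\begin{proof}
The claim is that the eigenvalues of $\hat\tau$ are the polynomials $\tau$ of the triples
with the given $\chi$ and of type $\mm'\succeq\mm$.

\emph{Step 1: generic parameters.} Let $\cB_{\rm gen}\subset\cB$ be the dense Zariski open
set where the $x_j$ are in general position, the spectrum is simple, and
\begin{equation}\label{gen}
\sum_a\ka_at^{-M'_a}\ne\sum_a\ka_at^{-M_a}
\end{equation}
for every $M'\ne M$ with $M'_a\ge0$ and $\sum_aM_a'=N$. Take an eigenvalue over
$\cB_{\rm gen}$ and its triple (\ref{lax}). By Lemma \ref{CH}, the polynomial $p_0$ of this
triple divides $\prod_a(\la-\ka_a)$. So its type is $\{\langle\ka_a,M_a'\rangle\}$ for some
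$M'$. Computing $\tr L$ from the type and from (\ref{asym}) gives
\[
\sum_a\ka_a\frac{1-t^{-M_a'}}{1-t^{-1}}=\sum_jK_j
=\frac{\hat T(\infty)-\hat T(0)}{\delta}=\sum_a\ka_a\frac{1-t^{-M_a}}{1-t^{-1}} .
\]
By (\ref{gen}), $M'=M$. Thus every generic eigenvalue comes from a triple of type $\mm$.

\emph{Step 2: triples of type $\mm$.} Let $\cS^\times\subset\cS$ be the open set
$\det X\ne0$. Formulas (\ref{chitau}) define a morphism
$\Phi:\cS^\times\to\cB\times\CC^N$. By Lemma \ref{cell}, the closure of its image is
irreducible, of dimension at most $N+n+1=\dim\cB$. By Step 1 it contains the part of
$\Sigma$ over $\cB_{\rm gen}$. That part is dense in $\Sigma$, by continuity of the
eigenvalues. Since $\Sigma$ is closed and maps onto $\cB$, comparison of dimensions gives
\begin{equation}\label{closure}
\Sigma=\overline{\Phi(\cS^\times)} .
\end{equation}
Hence, at \emph{every} point of $\cB$, every triple of type $\mm$ gives an eigenvalue.
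Formula (\ref{closure}) also shows that the set of eigenvalues does not depend on the order
in which the strings are assigned to the letters.

\emph{Step 3: sufficiency.} Let a triple have type $\mm'\succeq\mm$. By Step 2 applied to
$\mm'$, its polynomial $\tau$ is an eigenvalue of the chain attached to $\mm'$. By Lemma
\ref{order}, $\mm'$ is reached from $\mm$ by elementary moves. For each move we may assign
the two linked strings to the letters $1,2$ and apply Lemma \ref{inter}. So $\tau$ is an
eigenvalue for $\mm$.

\emph{Step 4: necessity.} Any eigenvalue is a limit of eigenvalues over $\cB_{\rm gen}$.
By Step 1 and Lemma \ref{compact}, we may assume that their triples converge to a triple
$(X,L,u)$, which then has the required $\chi$ and $\tau$. Passing to a subsequence, we may
also assume that their subspaces $F_k$ converge in the Grassmannian to subspaces $F_k'$.
Each $F_k'$ is $L$-invariant, contains $u,Xu,\dots,X^ku$, and satisfies
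$\det(\la-L|_{F_k'})=P_k$. So the subspace $F_k$ of the limit triple lies in $F_k'$, and
(\ref{new}) follows.
\end{proof}

In general position, Lemma \ref{model} turns the theorem into the criterion stated in the
Introduction. In particular, (\ref{old}) holds for all eigenstates, whether or not they are
Bethe states. The theorem also sorts the solutions of (\ref{old}) among the chains
considered here: a solution of type $\mm'$ belongs to the chain with collection $\mm$ if and
only if $\mm'\succeq\mm$.

Two examples show why the flag is needed. For $N=2$, $n=1$, the only joint eigenvalue is
$(K_1,K_2)=V_1\bigl(b(x_1/x_2),b(x_2/x_1)\bigr)$. Exchanging $K_1$ and $K_2$ gives in general
a second solution of (\ref{old}), and the condition with $k=0$ removes it. For $N=4$, $V=1$,
$M=(3,1)$, we have $\mm=\{\langle t,3\rangle,\langle1,1\rangle\}$. Triples of type
$\{\langle t,2\rangle,\langle1,2\rangle\}$ have the characteristic polynomial (\ref{old}) and
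satisfy the condition with $k=0$, but they fail the condition with $k=1$.

We turn to eigenvectors. By (\ref{linked}), $\mm$ contains no linked strings exactly when,
for all $a\ne b$,
\begin{equation}\label{unlinked}
V_a/V_b\ne e^{j\hbar}\qquad\text{for } j=|M_a-M_b|+2,\ |M_a-M_b|+4,\ \dots,\ M_a+M_b .
\end{equation}

\begin{theor}\label{th2}
Suppose that (\ref{unlinked}) holds and $x_i\ne tx_j$ for all $i,j$. The $x_j$ may coincide
and $t$ may be a root of unity. Then:
\begin{enumerate}
\item[(i)] The eigenvalues of $\hat T(x)$ on $W_M$ are in bijection with the conjugacy
classes of triples of type $\mm$ with $\det(x-X)=\chi(x)$.
\item[(ii)] Each eigenvalue has exactly one eigenvector, up to a scalar.
\item[(iii)] The unital algebra generated by the $\hat T(x)$ on $W_M$ is the coordinate ring
of the scheme-theoretic fibre of $\cS$ over $(s,\ka,\chi)$. It has dimension
$N!/\prod_aM_a!$, and $W_M$ is its regular representation.
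\end{enumerate}
\end{theor}

The use of invariant functions and of the Gorenstein property below follows Mukhin, Tarasov
and Varchenko \cite{MTV1,MTV2}, with $\cS$ in place of their spaces of quasi-exponentials.
We need two standard facts \cite{BH}. A maximal Cohen--Macaulay module over a regular local
ring is free. An Artinian local complete intersection has a one-dimensional socle.

\medskip
\begin{proof}
The hypotheses define an affine open set $\cB^\circ\subset\cB$. Let $A$ be its coordinate
ring, and let $\cS^\circ$ and $\Sigma^\circ$ be the parts of $\cS^\times$ and $\Sigma$ over
it. Over $\cB^\circ$ no elementary move applies to $\mm$, so $\mm'\succeq\mm$ implies
$\mm'=\mm$ by Lemma \ref{order}. Theorem \ref{th1} and Lemma \ref{model} now give (i).
Writing the triple (\ref{Lf}) in the basis (\ref{basis}) is a morphism
$\Sigma^\circ\to\cS^\circ$ inverse to $\Phi$. So $\Sigma^\circ\cong\cS^\circ$ is smooth and
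irreducible.

Let $\widetilde A=A[x_1,\dots,x_N]$ be the coordinate ring of the cover of $\cB^\circ$ on
which the roots of $\chi$ are ordered. It is free over $A$. The action (\ref{sigma})
preserves $\widetilde A\otimes W_M$. Its invariants $\cV$ form a direct summand, so $\cV$ is
a projective $A$-module. Its rank is $\dim W_M$, by Galois descent over the field of
fractions.

Fix a point of $\cB^\circ$ with maximal ideal $I$, and an ordering
$\mathbf x=(x_1,\dots,x_N)$ of the roots. We claim that evaluation at $\mathbf x$ is an
isomorphism
\begin{equation}\label{ev}
\cV/I\cV\cong W_M .
\end{equation}
The stabilizer of $\mathbf x$ is generated by transpositions. Each is conjugate to some
$\sigma_i$ acting at a point with $x_i=x_{i+1}$. Since $S_i(1)=1$, the stabilizer acts
trivially on the fibre. Choose $f\in\widetilde A$ equal to $1$ at $\mathbf x$ and to $0$ on
the rest of its orbit. For $w\in W_M$, the value of $\sum_\sigma\sigma(fw)$ at $\mathbf x$ is
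then $w$ times the order of the stabilizer. So evaluation is onto, and (\ref{ev}) follows by
comparing dimensions. It commutes with $\hat\tau$.

Let $\cR\subset\End_A\cV$ be the $A$-algebra generated by the $\hat\tau_k$. It is finite and
torsion-free over $A$. The generic spectrum is simple, so $\cR$ is reduced. By (\ref{ev}) and
Nakayama's lemma, its maximal ideals are the points of $\Sigma^\circ$. Hence
$\cR=\CC[\Sigma^\circ]=\CC[\cS^\circ]$, a regular ring of the same dimension as $A$.

Local coordinates on $\cB^\circ$ form a regular sequence on $\cV$. So $\cV$ is maximal
Cohen--Macaulay over $\cR$, and therefore locally free. Its rank is one because the generic
spectrum is simple. By (\ref{ev}), $W_M$ is free of rank one over the Artinian ring
$\cR/I\cR$, which proves (iii). The local factors of $\cR/I\cR$ are complete intersections,
and their socles are the eigenspaces. This proves (ii).
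\end{proof}

The classical side also determines the algebraic multiplicities at all parameters. By
continuity of (\ref{form}), the multiplicity of $\tau$ equals the number of triples of type
$\mm$, over a nearby point of $\cB_{\rm gen}$, whose polynomial is close to $\tau$. We do not
determine the dimensions of the eigenspaces outside the hypotheses of Theorem \ref{th2}.

\section{Limiting cases}\label{limits}

\subsection{The homogeneous periodic chain}

The polynomial $\chi=(x-1)^N$ is non-resonant. So the Lax matrix of the homogeneous chain is
the operator (\ref{Lf}), and $X$ is a single Jordan block. If $V=1$ and $t$ is not a root of
unity, then (\ref{unlinked}) holds in every sector. Theorem \ref{th2} then shows that, for any
$n$ and $N$, each eigenvalue of the homogeneous periodic transfer matrix on $W_M$ has exactly
one eigenvector.

For $n=2$, the conditions (\ref{new}) reduce to the $TQ$ relation and the spin-one fusion
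condition, the two conditions that underlie the $Q$-system in \cite{JLLT}. To obtain the
polynomial $Q$ we use one external result: for $n=2$ and generic anisotropy, twist and
inhomogeneities, the Bethe vectors form a basis \cite{TV}.

\begin{cor}
Let $n=2$, $V=1$ and $0\le N_1\le N/2$. Suppose that $t$ is not a root of unity and $\chi$ is
non-resonant. A polynomial $\theta$ is an eigenvalue of $\chi(x)\hat T(x)$ in the sector
$(N-N_1,N_1)$ if and only if
\begin{equation}\label{fus}
\theta(x)\theta(x/t)\equiv s^{-N}\chi(tx)\chi(x/t)\pmod{\chi(x)}
\end{equation}
and there is a polynomial $Q$ of degree $N_1$, with $Q(0)\ne0$, such that
\begin{equation}\label{TQ}
\theta(x)Q(x)=s^{N_1-N}\chi(tx)Q(x/t)+s^{-N_1}\chi(x)Q(tx).
\end{equation}
\end{cor}

\begin{proof}
Put $\Lambda=\theta/\chi$, $\ka_1=s^{N-N_1-1}$ and $\ka_2=s^{N_1-1}$. Whether $\theta$ is an
eigenvalue or satisfies (\ref{TQ}), the values of $\Lambda$ at $\infty$ and $0$ are given by
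(\ref{asym}). Take the triple (\ref{Lf}) with $\delta\tau/\chi=\Lambda-\Lambda(\infty)$. Then
\[
(L-\ka_1-\ka_2)u=-s^{-1}\Lambda(x/t),\qquad (L-\ka_1)(L-\ka_2)u=t^{-1}\rho(x/t),
\]
where $\rho=s^N+[\Lambda(x)\Lambda(x/t)]_-$. The polynomial $\chi\rho$ has degree $N$ and
leading coefficient $s^N$. So the second vector vanishes if and only if
$\rho=s^{-N}\chi(tx)/\chi(x)$. Comparing principal parts, we see that this is (\ref{fus}).

Let $\theta$ be an eigenvalue. Then (\ref{fus}) follows from (\ref{new}) with $k=0$. By
\cite{TV}, $\theta$ is a limit of Bethe eigenvalues. Their Baxter polynomials, suitably
normalized, have a nonzero limit point $Q$ of degree $d\le N_1$ that satisfies (\ref{TQ}).
Let $e$ be its order of vanishing at $0$. The highest and lowest terms of (\ref{TQ}) give
\[
s^{N+N_1-2d}+s^{2d-N_1}=s^{N-N_1}+s^{N_1},\qquad
s^{N_1-N-2e}+s^{2e-N_1}=s^{N_1-N}+s^{-N_1}.
\]
In each equation the two pairs of summands have the same product, so they coincide as
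unordered pairs. Hence $d\in\{N_1,N/2\}$ and $e\in\{0,N_1-N/2\}$, which forces $d=N_1$ and
$e=0$.

Conversely, (\ref{fus}) shows that the triple has type
$\{\langle\ka_1,M_1'\rangle,\langle\ka_2,M_2'\rangle\}$ for some $M'$. Since
$\delta\tr L=\Lambda(\infty)-\Lambda(0)$, the two numbers $\ka_at^{-M_a'}$ have the same sum as
the two numbers $\ka_at^{-M_a}$. They also have the same product. So either $M'=M$, or
$M'=(N/2,N/2)$ and $N_1<N/2$. In the second case the vectors $X^ju$ and $X^jLu$,
$0\le j\le N_1$, would be linearly independent. But (\ref{TQ}) gives
$\Lambda(x/t)Q(x/t)\equiv s^{-N_1}Q(x)$ modulo $\chi$, that is,
\[
Q(X/t)(L-\ka_1-\ka_2)u=-s^{-N_1-1}Q(X)u,
\]
a nontrivial relation among them. So $M'=M$, and Theorem \ref{th1} applies.
\end{proof}

\subsection{The XX model}

For $\hbar=i\pi/2$ we have $t=-1$. The strings alternate between $\ka_a$ and $-\ka_a$, and
(\ref{rk1}) says that the anticommutator $LX+XL$ has image in $\CC u$. Theorem \ref{th1}
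applies without change. Theorem \ref{th2} applies whenever $x_i\ne-x_j$ for all $i,j$ and
$(V_a/V_b)^2\ne(-1)^{M_a+M_b}$ for all $a\ne b$. At the remaining twists, the eigenvalues
shared with other sectors through Lemma \ref{inter} are those of the triples of type
$\mm'\succeq\mm$ with $\mm'\neq\mm$.

\end{document}
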